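# A short proof of the level-one bosonization of the quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free boson realization of $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$ due to Kimura, Shiraishi and Uchiyama is proved by a short algebraic argument. All products of currents that enter a quadratic or Serre relation are shown to be polynomial multiples of one formal series. These relations then become identities between polynomials.

## 1. Introduction

Frenkel and Jing [FJ] realized the level-one modules of the simply laced quantum affine algebras by free bosons. Kimura, Shiraishi and Uchiyama [KSU] found the analogue for $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$. Their formulas deform the construction of [BCMN] and use Yamane's Drinfeld generators [Y]. This realization, [KSU, Proposition 2.1], is the main result of their paper, and its verification by operator products is left to the reader there.

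Zhang [Z] wrote down such operator products for the related algebra $U_q(\widehat{\mathfrak{gl}}(N|N))$. Bezerra and Mukhin [BM, Section 3] proved a more general, toroidal version of the realization, and theirs is the closest earlier proof. Both start from the contractions of single exponentials. A current containing a $q$-difference is a sum of two exponentials, so products of currents split into several terms.

The Serre relations raise a second difficulty. One would like to reduce them to identities between rational functions, as in the non-super case [FJ, S]. However, different orderings of the currents give different expansions, and for the quartic relation these have no common domain of convergence. In general the discrepancy is measured by wheel conditions, which concern cycles of poles of correlation functions [E, FJMM, NT].

Our purpose is to give a short and complete proof of the realization. There are two simplifications.

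1. We treat the $q$-differentiated ghost as one fermionic field. Its two terms are separated only in Lemma 2.2, which concerns a single boson. The commutator $[X^{+,i},X^{-,i}]$ then takes the same form for all $i$.
2. We write the poles arising from the two orderings of a pair of currents as polynomial multiples of one series, a formal Poisson kernel. One partial fraction identity removes all cycles of poles, so these kernels can be multiplied together. This gives the quadratic, cubic and quartic relations, for both signs, without convergence arguments, residues or wheel conditions.

At $q=1$ our two ghosts are the fields $\eta,\partial\xi$ of [FMS], known as symplectic fermions [Ka]. The idea that only cycles of poles obstruct the Serre relations comes from the work on wheel conditions, although no result of that work is used. The polynomial identities in Section 3.3 are of the kind familiar from [FJ, S, BM]. The step we add is Proposition 3.1. We do not discuss the character conjectures or the intertwining operators of [KSU].

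The rest of this section fixes the defining relations. Section 2 states the realization and lists the operator products. Section 3 proves the relations.

### 1.1 Quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$

Let $M,N\ge0$ and $M\neq N$. Put $\nu_i=1$ for $i\le M+1$ and $\nu_i=-1$ for $i>M+1$. The Cartan matrix $(a_{ij})_{1\le i,j\le M+N+1}$ is given by
$$a_{ii}=\nu_i+\nu_{i+1},\qquad a_{i,i+1}=a_{i+1,i}=-\nu_{i+1},\qquad a_{ij}=0\quad(|i-j|>1).$$
We use the notation
$$[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad \delta(z)=\sum_{n\in\mathbb Z}z^n,\qquad [X,Y]_t=XY-(-1)^{|X||Y|}\,t\,YX,$$
and omit the subscript when $t=1$.

The Drinfeld generators are $\gamma^{\pm1/2}$, $(K^i)^{\pm1}$, $h^i_m$ $(m\ne0)$ and the coefficients of the currents $X^{\pm,i}(z)=\sum_{m\in\mathbb Z}X^{\pm,i}_mz^{-m-1}$. Only the $X^{\pm,M+1}_m$ are odd, and $|i|$ denotes the parity of $X^{\pm,i}$. Set
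$$\psi^{\pm,i}(z)=(K^i)^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h^i_{\pm n}z^{\mp n}\Big).$$
The element $\gamma^{1/2}$ is central, and the $K^i$ commute with each other and with the $h^j_m$. The other relations are
$$[h^i_m,h^j_n]=\delta_{m+n,0}\frac{[a_{ij}m]}{m}\,\frac{\gamma^m-\gamma^{-m}}{q-q^{-1}},\tag{1.1}$$
$$K^iX^{\pm,j}(z)=q^{\pm a_{ij}}X^{\pm,j}(z)K^i,\qquad [h^i_m,X^{\pm,j}(z)]=\pm\frac{[a_{ij}m]}{m}\gamma^{\mp|m|/2}z^mX^{\pm,j}(z),\tag{1.2}$$
$$[X^{+,i}(z),X^{-,j}(w)]=\delta_{ij}\,\frac{\delta(\gamma w/z)\,\psi^{+,i}(\gamma^{1/2}w)-\delta(\gamma^{-1}w/z)\,\psi^{-,i}(\gamma^{-1/2}w)}{(q-q^{-1})zw},\tag{1.3}$$
$$[X^{\pm,i}(z),X^{\pm,j}(w)]=0\qquad(a_{ij}=0),\tag{1.4}$$
$$(z-q^{\pm a_{ij}}w)X^{\pm,i}(z)X^{\pm,j}(w)=(q^{\pm a_{ij}}z-w)X^{\pm,j}(w)X^{\pm,i}(z)\qquad(a_{ij}\ne0),\tag{1.5}$$
$$\operatorname{Sym}_{z_1,z_2}[X^{\pm,i}(z_1),[X^{\pm,i}(z_2),X^{\pm,j}(z_3)]_{q^{-1}}]_q=0\qquad(i\ne M+1,\ |i-j|=1),\tag{1.6}$$
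$$\operatorname{Sym}_{z_1,z_2}[X^{\pm,M+1}(z_1),[X^{\pm,M+2}(z_3),[X^{\pm,M+1}(z_2),X^{\pm,M}(z_4)]_{q^{-1}}]_q]=0\qquad(M,N\ge1).\tag{1.7}$$

*Remark.* These are the relations [KSU, (1.10)–(1.18)] in terms of currents, with two misprints corrected. In their (1.13) the power of $\gamma$ should be $\mp|m|/2$, as in [Z]. In their (1.17) the condition should be $|a_{ij}|=1$.

Fifth order relations are also mentioned in [KSU], without being written down. They belong to the Chevalley presentation for $(M+1)(N+1)=2$, and nothing has to be added to the list above. Indeed, the algebra defined by this list is isomorphic to the one defined by the full Chevalley presentation, with $\gamma^{1/2}$ adjoined; see [LT, Sections 2.2–2.3] and the references there. This fact only identifies the algebra and is not used below.

## 2. A level-one representation of $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$

### 2.1 Free boson realization

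Take bosons $a^1,\dots,a^{M+1}$, $b^1,\dots,b^{N+1}$ and $c^1,\dots,c^{N+1}$. Each boson $x$ has modes $x_n$ $(n\in\mathbb Z)$ and $Q_x$. The only nonzero commutators are
$$[x_m,x_{-m}]=\epsilon_x\frac{[m]^2}{m}\quad(m\neq0),\qquad [x_0,Q_x]=\epsilon_x,$$
where $\epsilon_x=-1$ for the $b$'s and $\epsilon_x=1$ otherwise. For $m\in\mathbb Z$, $1\le i\le M$ and $1\le r\le N$ put
$$\begin{aligned}
h^i_m&=a^i_mq^{-|m|/2}-a^{i+1}_mq^{|m|/2},& Q_{h^i}&=Q_{a^i}-Q_{a^{i+1}},\\
h^{M+1}_m&=(a^{M+1}_m+b^1_m)\,q^{-|m|/2},& Q_{h^{M+1}}&=Q_{a^{M+1}}+Q_{b^1},\\
h^{M+1+r}_m&=-b^r_mq^{|m|/2}+b^{r+1}_mq^{-|m|/2},\quad& Q_{h^{M+1+r}}&=-Q_{b^r}+Q_{b^{r+1}}.
\end{aligned}\tag{2.1}$$
For $x$ any of the $h$'s or $c$'s, let
$$x(z;\beta)=Q_x+x_0\ln z-\sum_{n\ne0}\frac{x_n}{[n]}q^{-\beta|n|}z^{-n}.$$
We define
$$E^{\pm,i}(z)={:}e^{\pm h^i(z;\pm1/2)}{:},\qquad \eta^r(z)={:}e^{c^r(z;0)}{:},\qquad \xi^r(z)={:}e^{-c^r(z;0)}{:},$$
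$$\chi^r(z)=\frac{\xi^r(qz)-\xi^r(q^{-1}z)}{(q-q^{-1})z}.$$
Normal ordering puts the modes $x_n$ with $n\ge0$ on the right. The sign operators $\kappa^{\pm,i}$ and the ghost factors $Z^{\pm,i}(z)$ are as follows.

| $i$ | $\kappa^{\pm,i}$ | $Z^{+,i}(z)$ | $Z^{-,i}(z)$ |
|---|---|---|---|
| $i\le M$ | $\pm e^{\pm\pi\sqrt{-1}\,a^i_0}$ | $1$ | $1$ |
| $M+1$ | $e^{\mp\pi\sqrt{-1}\,(a^1_0+\dots+a^M_0)}$ | $\eta^1(z)$ | $\chi^1(z)$ |
| $M+1+r$ | $\pm1$ | $\chi^r(z)\eta^{r+1}(z)$ | $\eta^r(z)\chi^{r+1}(z)$ |

To allow complex charges, we extend the scalars to a field containing $\mathbb C$ and all powers $q^\mu$, $\mu\in\mathbb C$. Let $\mathcal F$ be the direct sum of the Fock modules on which
$$h^i_0\ \ (i\le M),\qquad h^{M+1}_0+c^1_0,\qquad h^{M+1+r}_0-c^r_0+c^{r+1}_0\ \ (1\le r\le N)$$
have integer eigenvalues. This says exactly that the currents (2.2) below have integral powers of $z$, and the currents preserve this condition. On each coset of the lattice of integral charges, we grade $\mathcal F$ by the parity of $a^1_0+\dots+a^{M+1}_0$, counted from a base point. Then only $X^{\pm,M+1}$ is odd.

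**Proposition 2.1** (Kimura–Shiraishi–Uchiyama). *The operators $\gamma^{1/2}=q^{1/2}$, $K^i=q^{h^i_0}$, the $h^i_m$ of (2.1), and*
$$X^{\pm,i}(z)=E^{\pm,i}(z)\,\kappa^{\pm,i}\,Z^{\pm,i}(z)\tag{2.2}$$
*define a representation of $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$ on $\mathcal F$.*

Formula (2.2) is [KSU, (2.9)–(2.14)], signs included. The spaces [KSU, (2.17)] are invariant subspaces of $\mathcal F$.

From (2.1) we get
$$[h^i_m,h^j_n]=\delta_{m+n,0}\frac{[a_{ij}m][m]}{m}\quad(m\ne0),\qquad [h^i_0,Q_{h^j}]=a_{ij}.\tag{2.3}$$
This gives (1.1). It also gives (1.2), because the $h^i_m$ commute with the $\kappa$'s and $Z$'s, and $[A,e^B]=[A,B]e^B$ when $[A,B]$ is a scalar. It remains to prove (1.3)–(1.7).

### 2.2 Operator products

All identities below are identities of matrix elements in the monomial bases of the Fock modules. Such a matrix element factors into a part from the $a$'s and $b$'s and one part for each $c^r$.

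We call a series *regular* if each matrix element is a finite sum of monomials in the variables, with complex exponents allowed. Normally ordered products of exponentials are regular. A regular series may be multiplied by any scalar formal series, and one may substitute $z=q^{\pm1}w$ in it.

Put
$$D(z,w)=(z-qw)(z-q^{-1}w).$$
This polynomial is symmetric. By convention, $1/(z-sw)$ and $1/D(z,w)$ are expanded in powers of $w/z$, while $1/(w-sz)$ and $1/D(w,z)$ are expanded in powers of $z/w$.

Let $Y^{\pm,i}=E^{\pm,i}\kappa^{\pm,i}$. In a normally ordered product of $Y$'s we put the $\kappa$'s on the far right, so the result does not depend on the order of the factors. A product of $Y$'s equals its normally ordered product times one contraction for each pair of factors.

For $\sigma,\tau=\pm1$, (2.3) shows that the contraction of $E^{\sigma,i}(z)E^{\tau,j}(w)$ is
$$z^{\sigma\tau a_{ij}}\exp\Big(-\sigma\tau\sum_{n>0}\frac{[a_{ij}n]}{n[n]}\,q^{-(\sigma+\tau)n/2}(w/z)^n\Big).$$
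Also, $\kappa^{\sigma,i}$ anticommutes with $E^{\tau,j}$ if $j\le M$ and $i\in\{j,j+1\}$, and commutes with it otherwise. With $p=q^\sigma$, the contraction of $Y^{\sigma,i}(z)Y^{\tau,j}(w)$ is therefore
$$\begin{array}{c|c|c}
a_{ij}&\tau=\sigma&\tau=-\sigma\\ \hline
2&-(z-w)(z-p^{-2}w)&-1/D(z,w)\\
-1&(j-i)/(z-p^{-1}w)&(j-i)(z-w)\\
0&1&1\\
1&z-p^{-1}w&1/(z-w)\\
-2&1/\big((z-w)(z-p^{-2}w)\big)&D(z,w)
\end{array}\tag{2.4}$$

Ghosts made from different bosons $c^r$ commute. For a single $c^r$ we drop the index $r$.

**Lemma 2.2.** *Let $\{\theta,\theta'\}=\{\eta,\chi\}$.*

*(i) We have $\theta(z)\theta(w)=(z-w)R(z,w)$ with $R$ regular and symmetric.*

*(ii) There is a regular $\Omega(z,w)$ with $\Omega(q^{\pm1}w,w)=1$ such that*
$$\eta(z)\chi(w)=\frac{\Omega(z,w)}{D(z,w)},\qquad \chi(w)\eta(z)=-\frac{\Omega(z,w)}{D(w,z)}.$$

*(iii) There are regular $R_1,R_2$ such that*
$$\theta(z_1)\theta(z_2)\theta'(w)=\frac{R_1}{D(z_1,w)}+\frac{R_2}{D(z_2,w)}.$$
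*If the three fields are permuted, the right side is multiplied by the sign of the permutation, and $1/D(z_k,w)$ is replaced by $1/D(w,z_k)$ whenever $\theta'(w)$ stands to the left of $\theta(z_k)$.*

*Proof.* The products $\eta(z)\eta(w)$ and $\xi(z)\xi(w)$ have contraction $z-w$. The products $\eta(z)\xi(w)$ and $\xi(z)\eta(w)$ have contraction $1/(z-w)$. As rational functions, both contractions are antisymmetric.

(i) Each matrix element of $\eta(z)\eta(w)$ or $\xi(z)\xi(w)$ is a power of $zw$ times an antisymmetric Laurent polynomial. Taking the $q$-difference in both variables preserves this property. An antisymmetric Laurent polynomial is $z-w$ times a symmetric one.

(ii) Take
$$\Omega(z,w)=\frac{(z-q^{-1}w)\,{:}\eta(z)\xi(qw){:}-(z-qw)\,{:}\eta(z)\xi(q^{-1}w){:}}{(q-q^{-1})w},$$
and use ${:}\eta(z)\xi(z){:}=1$.

(iii) First put $\xi$ in place of $\chi$. In any order, the product is then the normally ordered product, times the sign of the permutation, times the corresponding expansion of
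$$\frac{z_1-z_2}{(z_1-w)(z_2-w)}=\frac1{z_2-w}-\frac1{z_1-w}.$$
Now take the $q$-difference of each $\xi$. Up to a constant, each denominator becomes $z_k-q^{\pm1}w$, which divides $D(z_k,w)$. $\square$

## 3. Commutation relations

### 3.1 Currents of opposite signs

We prove (1.3) using the last column of (2.4).

Let $i\ne j$. If $a_{ij}=0$ or $-1$, the currents $X^{+,i}(z)$ and $X^{-,j}(w)$ share no $c^r$, and the contraction is the same polynomial in both orders. If $a_{ij}=1$, they share one $c^r$, which appears as the same field $\theta$ in both. Lemma 2.2(i) then cancels $1/(z-w)$ in one order and $1/(w-z)$ in the other, leaving the same regular series. So the currents commute.

Let $i=j$. Put $T(z,w)={:}E^{+,i}(z)E^{-,i}(w){:}\;\omega(z,w)$, where
$$\omega=1,\qquad \omega=\Omega^1(z,w),\qquad \omega=\Omega^r(w,z)\,\Omega^{r+1}(z,w)$$
for $i\le M$, $i=M+1$ and $i=M+1+r$ respectively. In these three cases:

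- $\kappa^{+,i}\kappa^{-,i}$ is $-1$, $1$, $-1$;
- the contraction (2.4) is $-1/D$, $1$, $D$;
- by Lemma 2.2(ii), $Z^{+,i}(z)Z^{-,i}(w)$ is $\omega$, $\omega/D$, $-\omega/D^2$.

In the opposite order the expansion is reversed, and each shared $c^r$ contributes one more sign. Hence, for every $i$,
$$X^{+,i}(z)X^{-,i}(w)=\frac{T(z,w)}{D(z,w)},\qquad X^{-,i}(w)X^{+,i}(z)=(-1)^{|i|}\frac{T(z,w)}{D(w,z)}.$$
Since $1/D(z,w)=\sum_{n>0}[n]z^{-n-1}w^{n-1}$, we obtain
$$[X^{+,i}(z),X^{-,i}(w)]=\frac{\delta(qw/z)-\delta(q^{-1}w/z)}{(q-q^{-1})zw}\,T(z,w).\tag{3.1}$$
The matrix elements of $T$ on $\mathcal F$ are Laurent polynomials, so we may put $z=q^{\pm1}w$ in the two terms. There $\omega=1$, and
$$h^i(q^{\pm1}w;\tfrac12)-h^i(w;-\tfrac12)=\pm h^i_0\ln q\pm(q-q^{-1})\sum_{n>0}h^i_{\pm n}(q^{\pm1/2}w)^{\mp n}.$$
Thus $T(q^{\pm1}w,w)=\psi^{\pm,i}(q^{\pm1/2}w)$, and (3.1) is (1.3).

### 3.2 Currents of the same sign

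Fix $\sigma=\pm1$ and $p=q^\sigma$. Let $X_k=X^{\sigma,i_k}(z_k)$, where $(i_1,\dots,i_n)$ is one of the lists occurring in (1.4)–(1.7):

- (A) $(i,j)$, with $i,j$ arbitrary;
- (B) $(i,i,j)$, with $i\ne M+1$ and $|i-j|=1$;
- (C) $(M+1,M+1,M+2,M)$.

For $k<l$ write $a=a_{i_ki_l}$, and put
$$(f_{kl},\,g_{kl})=\begin{cases}(p^az_k-z_l,\ z_k-p^az_l)&\text{if }a\ne0,\\ (1,\ (-1)^{|i_k||i_l|})&\text{if }a=0.\end{cases}\tag{3.2}$$

**Proposition 3.1.** *For each of these lists there is a formal series $W$ such that the product of $X_1,\dots,X_n$, taken in any order, equals $W\prod_{k<l}u_{kl}$. Here $u_{kl}=f_{kl}$ if $X_k$ stands to the left of $X_l$, and $u_{kl}=g_{kl}$ otherwise.*

*Proof.* Apply (2.4) to the $Y$'s, and apply Lemma 2.2 to each $c^r$ that occurs in more than one current. At most one $c^r$ occurs in more than two currents, and it then occurs as in Lemma 2.2(iii).

The product becomes a sum of one or two terms. Each term is a regular series independent of the order, times one scalar factor for each pair $k<l$. We write this factor as $(A\mid B)$, meaning $A$ if $X_k$ is to the left of $X_l$ and $B$ otherwise. Polynomials independent of the order are absorbed into the regular series.

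Fix a term and a pair, and put $z=z_k$, $w=z_l$. Each $c^r$ shared by the pair contributes the sign $(1\mid-1)$. If it appears as $\eta$ in one current and as $\chi$ in the other, it may also contribute the pole $(1/D(z,w)\mid1/D(w,z))$.

If $a=0$, the currents share a $c^r$ exactly when both are odd, so the factor is $(f_{kl}\mid g_{kl})$. If $a\ne0$, the factor is one of
$$\big(z-p^{-a}w\ \big|\ p^{-a}z-w\big),\tag{3.3}$$
$$\Big(\frac1{z-p^aw}\ \Big|\ \frac{-1}{w-p^az}\Big).\tag{3.4}$$
This is read off from (2.4) as follows.

- For $a=2$ no $c^r$ is shared. After absorbing $-(z-w)$ we get (3.3).
- For $a=-1$ no $c^r$ is shared. After absorbing a sign we get (3.4).
- For $a=1$ one $c^r$ is shared. We get (3.3) if its pole is absent. We get (3.4) if its pole is present, because $D(z,w)=(z-pw)(z-p^{-1}w)$.
- For $a=-2$ two $c^r$ are shared, and at least one of them occurs in no third current. By Lemma 2.2(i) it gives $(z-w\mid w-z)$, which cancels the pole at $z=w$. The other gives the sign, and we get (3.4).

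The factor (3.3) is $p^{-a}(f_{kl}\mid g_{kl})$. For (3.4), put $s=p^a$ and introduce the formal Poisson kernel
$$G_{kl}=\frac1{(s^2-1)zw}\sum_{m\in\mathbb Z}s^{|m|}(w/z)^m.$$
Comparing coefficients gives
$$(sz-w)\,G_{kl}=\frac1{z-sw},\qquad (z-sw)\,G_{kl}=\frac{-1}{w-sz}.$$
So (3.4) is $G_{kl}\,(f_{kl}\mid g_{kl})$.

It remains to see that the kernels in one term can be multiplied together. The pairs of type (3.4) are:

- in (A), at most the pair $12$;
- in (B) with $i\le M$, the pairs $13$ and $23$;
- in (B) with $i>M+1$, the pair $12$ and just one of $13$, $23$;
- in (C), the pairs $14$, $24$ and just one of $13$, $23$.

In the last two cases we have used Lemma 2.2(iii). None of these graphs has a cycle, so the ratios $z_l/z_k$ along the edges are independent variables. Hence $\prod G_{kl}$, taken over the edges, is a well-defined formal series, and $\prod(u_{kl}G_{kl})=\prod u_{kl}\cdot\prod G_{kl}$.

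Each term is thus $\prod_{k<l}u_{kl}$ times a series independent of the order. Let $W$ be the sum of these series. $\square$

For the list (A), the proposition says that $X_1X_2=f_{12}W$ and $X_2X_1=g_{12}W$. Therefore $g_{12}X_1X_2=f_{12}X_2X_1$, which is (1.4) and (1.5).

### 3.3 Serre relations

Take the list (B) and put $s=p^{a_{ij}}$. Then $[2]=s+s^{-1}$, and $p^{a_{ii}}=s^{-2}$ because $a_{ii}=-2a_{ij}$. The left side of (1.6) is the symmetrization of
$$X_1X_2X_3-[2]X_1X_3X_2+X_3X_1X_2=f_{12}\big(f_{13}f_{23}-[2]f_{13}g_{23}+g_{13}g_{23}\big)W.$$
With $f_{k3}=sz_k-z_3$ and $g_{k3}=z_k-sz_3$, the polynomial in parentheses is
$$(s^3-s)\,z_3\,(z_1-s^{-2}z_2)=(s^3-s)\,z_3\,g_{12}.\tag{3.5}$$
When $X_1$ and $X_2$ are exchanged, the prefactor $f_{12}$ becomes $g_{12}$, and $z_1-s^{-2}z_2$ becomes $z_2-s^{-2}z_1=-f_{12}$. The two contributions add up to
$$(s^3-s)\,z_3\,(f_{12}g_{12}-g_{12}f_{12})\,W=0.$$
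This proves (1.6).

Take the list (C). Here $f_{12}=1$, $g_{12}=-1$, $f_{34}=g_{34}=1$, and for $k=1,2$,
$$f_{k3}=pz_k-z_3,\quad g_{k3}=z_k-pz_3,\quad f_{k4}=p^{-1}z_k-z_4,\quad g_{k4}=z_k-p^{-1}z_4.$$
By Proposition 3.1, each of the three brackets contributes one factor:
$$[X_1,[X_3,[X_2,X_4]_{q^{-1}}]_q]=(f_{13}f_{14}-g_{13}g_{14})(g_{23}-qf_{23})(f_{24}-q^{-1}g_{24})\,W.\tag{3.6}$$
The first factor is $(p-p^{-1})z_1(z_3-z_4)$. The product of the other two is $(q-q^{-1})^2z_2z_4$ if $p=q$, and $(q-q^{-1})^2z_2z_3$ if $p=q^{-1}$. In both cases the polynomial in (3.6) is symmetric in $z_1,z_2$. Exchanging $X_1$ and $X_2$ exchanges these two variables in the polynomial and changes its sign, since $g_{12}=-f_{12}$. The two contributions cancel.

This proves (1.7) and completes the proof of Proposition 2.1. $\square$

*Remark.* Suppose that $q$ is a complex number. The two series in (3.4) converge together only for $|p^a|<|z/w|<|p^{-a}|$. The quartic relation involves both $a=1$ and $a=-1$, and no value of $q$ makes both annuli nonempty. The kernels $G_{kl}$ are formal series, so the proof does not need such a domain.
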